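\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\DD}{\mathbb D}
\renewcommand{\O}{\mathcal O}
\newcommand{\ba}{\mathfrak a}
\newcommand{\bm}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\mJ}{\mathcal J}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
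\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Div}{div}

\title{Frobenius-fixed ideals and $D$-modules in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta,\ba^t)$ be a triple on a normal affine complex variety. We introduce a class of subideals of the maximal non-lc ideal, cut out by the submodules of a regular holonomic $D$-module. We prove that, modulo all large primes, every ideal fixed by the Cartier algebra of the triple is the reduction of an ideal in this class. At primes where one auxiliary pair is weakly ordinary we prove the converse, so that the two classes coincide. This gives a characteristic zero description of fixed ideals on arbitrary varieties. Hsiao, Schwede and Zhang found such a description on toric varieties.
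\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite ring of characteristic $p>0$, and let $\phi:R\to R$ be an additive map with $\phi(f^{p^e}g)=f\phi(g)$. An ideal $I$ is \emph{$\phi$-fixed} if $\phi(I)=I$. Blickle and B\"ockle proved that there are finitely many such ideals \cite{BB}, and Blickle extended the notion to algebras of such maps \cite{Bl}.

When $R$ and $\phi$ come from characteristic zero, the two extreme fixed ideals have geometric counterparts. The smallest nonzero one is the test ideal, and for large $p$ it is the reduction of the multiplier ideal \cite{HY,Ta}. The largest is the non-$F$-pure ideal, the analogue of the maximal non-lc ideal $\mJ'$ \cite{FST}. Hsiao, Schwede and Zhang asked for a counterpart of the whole collection \cite{HSZ}. They showed that on a toric variety the nonzero fixed ideals are the \emph{intermediate adjoint ideals}, which are defined by a log resolution. They also gave an example showing that this answer fails in general. The purpose of this paper is to give the general answer.

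Throughout, a \emph{triple} $(X,\Delta,\ba^t)$ consists of a normal affine complex variety $X=\Spec R$, an effective $\Q$-divisor $\Delta$, a nonzero ideal $\ba$ and a rational number $t\ge0$. We take $\ba=R$ if $t=0$. We assume given an integer $r>0$ such that $r(K_X+\Delta)$ is principal and $rt$ is an integer. Locally this only says that $K_X+\Delta$ is $\Q$-Cartier.

Spread the triple out over a finitely generated ring $A\subseteq\C$, and reduce it along a homomorphism $s:A\to\overline{\mathbb F}_p$. Call $e>0$ \emph{admissible} if $r$ divides $p^e-1$. For admissible $e$, the divisor $\Delta_s$ determines a $p^{-e}$-linear map $\phi_e$ on $R_s$. An ideal $I\subseteq R_s$ is \emph{$e$-fixed} if
\[
\sum_{m>0}\phi_e^m\Big(\overline{\ba_s^{\,t(p^{me}-1)}}\cdot I\Big)=I,
\]
where the bar denotes integral closure. It is \emph{fixed} if it is $e$-fixed for some admissible $e$. When $\ba=R$, this means that some power of $\phi_e$ maps $I$ onto itself.

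The characteristic zero notion is easiest to state when $X=\A^N$, $\Delta=c\cdot\Div(f)$ and $\ba=R$. The Weyl algebra $\DD$ acts on $R[1/f]f^{-c}$. We call an ideal $I\subseteq\mJ'$ \emph{differentially closed} if
\[
(\DD\cdot If^{-c})\cap\mJ'f^{-c}=If^{-c}.
\]
For a general triple, $f^{-c}$ is replaced by a multivalued top-degree form; see Definition \ref{defClosed}. Let $\DC$ be the set of differentially closed ideals. We show that it contains the intermediate adjoint ideals and that it is a bounded family. It therefore has a reduction $\DC_s$, which is a family of ideals of $R_s$.

\begin{mainthm}[Theorem \ref{thmMain}]
Let $(X,\Delta,\ba^t)$ be a triple. There is a smooth projective variety $Z$ with a simple normal crossing divisor $B$ such that, after enlarging $A$, the following hold for every $s$.
\begin{itemize}
\item[(a)] Every fixed ideal of $R_s$ belongs to $\DC_s$.
\item[(b)] If the Cartier operator is bijective on $H^0(Z_s,\omega_{Z_s}(B_s))$, then the fixed ideals of $R_s$ are exactly the members of $\DC_s$.
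\end{itemize}
\end{mainthm}

Part (a) needs no arithmetic hypothesis. In particular, for large $p$ every fixed ideal lifts to characteristic zero. This includes the non-$F$-pure ideal at those primes where it is smaller than $\mJ'_s$. Part (b) is false without some hypothesis on $s$. The weak ordinarity conjecture of Musta\c t\u a and Srinivas \cite{MS}, which we do not prove, predicts that our hypothesis holds for a dense set of $s$.

\begin{corollary*}[Corollary \ref{corDense}]
If an ideal $I\subseteq R$ has fixed reduction for a dense set of $s$, then $I$ is differentially closed. The weak ordinarity conjecture implies the converse.
\end{corollary*}

We illustrate the theorem with $R=\C[x,y,z]/(x^4+y^4+z^4)$, $\Delta=0$ and $\ba=R$. Put $\bm=(x,y,z)$. The multiplier ideal is $\bm^2$, and $\mJ'=\bm$. Every ideal between these two is differentially closed (Example \ref{exQuartic}). Thus $\DC$ contains two projective planes of ideals:
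\[
\bm^2\ \subset\ \underbrace{\bm^2+(\text{one linear form})}_{\mathbb P^2}\ \subset\ \underbrace{\bm^2+(\text{two linear forms})}_{(\mathbb P^2)^\vee}\ \subset\ \bm .
\]
If $p\equiv1\pmod4$, all of these ideals are fixed. This accounts for the unbounded numbers of fixed ideals found for $p=5$ in \cite[Example 3.8]{HSZ}; the intermediate adjoint ideals, by contrast, are finite in number. If $p\equiv3\pmod 4$, then $\phi_1(\bm)=\bm^2$, and $\bm^2$ is the only one of them that is fixed.

The proof moves the problem from the singularities of $X$ to the generic point of a parameter space. We divide top-degree forms by $\sqrt\ell$, where $\ell$ is a general polynomial. Submodules of our $D$-module then give flat subbundles of a Gauss--Manin connection on the space of all $\ell$. Modulo $p$, the Cartier image of a module of forms is the top graded piece of the corresponding flat subbundle for the conjugate filtration. Using the Pl\"ucker vector of the subbundle and mixed Hodge theory, we show that this piece is the top Hodge piece of another flat subbundle. That forces it to be differentially closed.

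The closest earlier results concern either the extreme fixed ideals or isolated singularities. Weak ordinarity is related to test ideals in \cite{MS}, to Du Bois singularities in \cite{BST}, and to $F$-nilpotence in \cite{ST,DW}. Bitoun \cite{Bi} computed lengths of local cohomology modulo $p$ for isolated hypersurface singularities, and proposed the module generated by $1/f$ as their characteristic zero analogue. Dodd \cite{Do} relates Hodge modules to Frobenius structures. Our argument relies on Katz's formula for the $p$-curvature \cite{Katz}. Its periodicity step is in the spirit of \cite{OV,KS}, and its use of a general hypersurface is a variant of Beilinson's basic lemma \cite{Be}.

\section{Preliminaries}

Varieties other than $X$ and $T$ may be disconnected, but they are equidimensional. We write $\Fr$ for the absolute Frobenius morphism and $F$ for the Hodge filtration.

\subsection{Reduction modulo $p$}\label{ssRed}

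All complex data are spread out over a finitely generated subring $A\subseteq\C$. We write $s$ for a homomorphism $A\to k=\overline{\mathbb F}_p$, and a subscript $s$ for base change along it. A statement holds for \emph{general $s$} if it holds for all $s$ once $A$ is suitably enlarged. A set of homomorphisms $s$ is \emph{dense} if their kernels are Zariski dense in $\Spec A$.

We use Chevalley's theorem in the following form. Suppose a statement is built from constructible conditions on $A$-schemes of finite type, using Boolean operations and quantifiers. If it holds for complex points, then it holds for the points over a general $s$. The conditions we need concern ranks, over a function field, of matrices of regular functions depending on parameters, and relations among submodules whose generators depend on parameters. These are constructible by generic freeness \cite[\S9]{EGA}.

A \emph{bounded family} of ideals of $R$ is the set of ideals generated by the members of a constructible set of subspaces of a finite-dimensional subspace of $R$. Reducing these data gives a family of ideals of $R_s$. By the preceding paragraph, two presentations of the same family have the same reduction for general $s$.

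\subsection{The Cartier operator}

On a smooth $k$-variety $V$, the Cartier operator $C:\omega_V\to\omega_V$ is additive, satisfies $C(f^p\eta)=fC(\eta)$, and commutes with \'etale pullback. Put $d\log x=\bigwedge_i dx_i/x_i$ in local coordinates. Then $C(x^\beta d\log x)$ is $x^{\beta/p}d\log x$ if $p$ divides $\beta$, and is zero otherwise. Hence, along any prime divisor of a smooth compactification,
\begin{equation}\label{eqPole}
\text{$\eta$ has pole order at most $\mu$}\ \Longrightarrow\ \text{$C^e(\eta)$ has pole order at most $1+(\mu-1)/p^e$.}
\end{equation}

\subsection{Gauss--Manin connections}\label{ssGM}

Let $T$ be a smooth connected affine complex variety. Let $f:\mathcal Y\to T$ be smooth and projective of relative dimension $n$, with a relative simple normal crossing divisor $\mathcal B$. The bundle
\[
H=R^nf_*\Omega^\bullet_{\mathcal Y/T}(\log\mathcal B)
\]
carries the Gauss--Manin connection $\nabla$ and the Hodge filtration $F$, with $F^n=f_*\omega_{\mathcal Y/T}(\mathcal B)$. Put $\theta=\gr_F\nabla$. Let $L=\bigwedge^\bullet H$, and let $\Theta$ be the finite-dimensional space of horizontal sections of $L$.

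After replacing $T$ by a finite \'etale cover, we may and do assume two things: the Zariski closure $M$ of the monodromy group is connected, and the local monodromies at infinity are unipotent. Fix a smooth projective compactification $\overline T$ with simple normal crossing boundary. Both $H$ and $L$ underlie admissible variations of mixed Hodge structure \cite{SZ,Kas}. We use the following standard facts.

\begin{itemize}
\item[(H1)] The group $M$ has no nontrivial characters. Indeed, it acts on the graded pieces of the weight filtration through a semisimple group \cite[4.2.9]{De}, with unipotent kernel. So the top exterior power of a flat subbundle of $H$ is spanned by an element of $\Theta$, which we call its \emph{Pl\"ucker vector}.

\item[(H2)] There is a mixed Hodge structure on $\Theta$ for which every evaluation map $\Theta\to L_y$, $y\in T$, is a morphism \cite[4.19]{SZ}.

\item[(H3)] Every mixed Hodge structure has a grading that splits $F$, is functorial, and is compatible with tensor operations. Its piece of degree $i$ is $\bigoplus_jI^{i,j}$, where $I^{i,j}$ is Deligne's bigrading \cite[\S3.1]{PS}. We call it the \emph{Deligne grading}.

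\item[(H4)] The filtration $F$ extends by subbundles to the canonical extensions $\overline H$ and $\overline L$ on $\overline T$ \cite{Kas}. The global sections of $\gr_F\overline L$ killed by $\theta$ are exactly the elements of $\gr_F\Theta$. On a curve, this is the degeneration of the Hodge spectral sequence in degree zero \cite[\S4]{SZ}. In general, restrict to a general complete intersection curve of large degree; this does not change $\Theta$ and is injective on global sections.

\item[(H5)] For each component $T_1$ of $\overline T\setminus T$ there are a smooth variety $T'$, a smooth divisor $T_1'\subseteq T'$ and a generically finite morphism $T'\to\overline T$ with the following properties. It maps $T_1'$ dominantly to $T_1$ and maps $T'\setminus T'_1$ into $T$. The pulled back family extends to a semistable family of pairs over $T'$ \cite{KKMS}. The logarithmic Hodge sheaves of this family are locally free, its Hodge spectral sequence degenerates, and its $n$th logarithmic de Rham cohomology is the pullback of $(\overline H,F)$ \cite[\S5]{SZ}, \cite[\S4]{FF}.
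\end{itemize}

For general $s$ we have in addition the following.

\begin{itemize}
\item[(P1)] The bundle $H_s$ has a \emph{conjugate filtration} $c_0\subseteq\dots\subseteq c_n=H_s$ by horizontal subbundles. There are horizontal isomorphisms $\gr^c_iH_s\cong\Fr^*\gr^i_FH_s$, compatible with base change, where the right side has its canonical connection \cite[2.3]{Katz}. The resulting map
\[
\kappa:H_s\longrightarrow\Fr^*F^n
\]
has kernel $c_{n-1}$ and restricts to the relative Cartier operator on $F^n$.

\item[(P2)] The $p$-curvature lowers the conjugate filtration by one and induces $\Fr^*\theta$ on the graded pieces, up to sign \cite[Theorem 3.2]{Katz}. We absorb these signs into the isomorphisms of (P1) for $i<n$.

\item[(P3)] The filtration and the isomorphisms of (P1) extend to the pullback of $\overline H_s$ to $T'_s$. This follows from (H5) and the logarithmic Cartier isomorphism \cite[4.12]{Kato}.
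\end{itemize}

\section{Flat subbundles and the conjugate filtration}\label{secFlat}

We keep the notation of \S\ref{ssGM} and fix a finite-dimensional space $E$ of sections of $F^n$. Unless a point of $T$ is specified, we do linear algebra over the function field $K$ of $T$, or of $T_s$.

For a subspace $G$ of $E$, or of $E_s$, let $\spn G$ be the smallest $\nabla$-stable $K$-subspace of $H$ containing $G$. In any characteristic it is spanned by the derivatives of elements of $G$ of order less than the rank of $H$. So $\spn G$ depends constructibly on $G$.

Let $\End(H)$ act on $L$ by derivations, and let $\g\subseteq\End(H)$ be the annihilator of $\Theta$. It is a Lie algebra, and it preserves every subspace whose Pl\"ucker vector lies in $\Theta$. Let
\[
\rho:\g\longrightarrow\Hom(F^n,H/F^n)
\]
be the natural map.

\begin{lemma}\label{lemHodge}
The following statements hold in characteristic zero, and also for general $s$.
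\begin{itemize}
\item[(i)] If a nonzero $\sigma\in\gr_F^j\Theta$ is a decomposable element of $\bigwedge^m\gr_FH$, then it is the class of an element of $F^j\Theta$ that is decomposable in $\bigwedge^mH$.
\item[(ii)] The annihilator of $\gr_F\Theta$ in $\End(\gr_FH)$ is $\gr_F\g$. The rank of $\rho$ equals the rank of the restriction map $\bigoplus_{j<0}\gr_F^j\g\to\Hom(\gr^n_FH,\gr_FH)$.
\item[(iii)] For every subspace $G\subseteq E$, the space $\spn G$ has a Pl\"ucker vector in $\Theta$ and is generated as a $\g$-module by $F^n\cap\spn G$.
\end{itemize}
\end{lemma}

\begin{proof}
By \S\ref{ssRed} it is enough to work over $\C$. By (H2) and (H3), $\Theta$ is a graded subspace of each $L_y$, and its grading is independent of $y$.

For (i), let $w\in\Theta$ be the homogeneous lift of $\sigma$. The Deligne grading identifies $L_y$ with $\bigwedge^\bullet\gr_FH_y$ and carries $w(y)$ to $\sigma(y)$. Hence $w$ satisfies the Pl\"ucker relations at every point.

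For (ii), note that $\g_y$ is the annihilator of a graded subspace, so it is graded. Under the same identification, $\Theta$ becomes $\gr_F\Theta$, the algebra $\g_y$ becomes $\gr_F\g_y$, and $F^n_y$ becomes the piece of highest degree. Both assertions follow.

The first assertion of (iii) is (H1). For the second, regard $\spn G$ as a flat subbundle and take a general point $y$. Let $W_y\subseteq\spn G_y$ be the $\g_y$-module generated by $F^n_y\cap\spn G_y$. It is graded. It is also $M$-stable, since $M$ is connected and its Lie algebra lies in $\g_y$. So it is the fiber of a flat subbundle $W\subseteq\spn G$ whose Pl\"ucker vector is homogeneous, say of degree $j$. It follows that $W_{y'}$ is graded at every point $y'$, and that
\[
\sum_{i\ge1}\dim(F^i_{y'}\cap W_{y'})=j.
\]
Each summand is upper semicontinuous in $y'$, so each is constant. Thus $F^n\cap W$ and $F^n\cap\spn G$ have the same generic rank. Therefore $G\subseteq W$, and $W=\spn G$.
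\end{proof}

For the rest of this section, $s$ is general. The \emph{symbol} of a nonzero element of a filtered vector space is its leading term in the associated graded space. For a decomposable vector representing a subspace $W$, the symbol is a decomposable vector representing $\gr W$. We stress that $\Theta_s$ denotes the reduction of $\Theta$, and not the space of all horizontal sections in characteristic $p$.

\begin{lemma}\label{lemSymbol}
For the conjugate filtration, the symbols of the nonzero elements of $\Theta_s$ are exactly the elements $1\otimes\sigma$ with $\sigma$ a nonzero homogeneous element of $\gr_F\Theta_s$. Consequently $\gr^c\g=\Fr^*\gr_F\g$.
\end{lemma}

\begin{proof}
Let $w\in\Theta_s$ have symbol of degree $j$. The symbol is a horizontal section of $\Fr^*\gr^j_FL_s$. By Cartier descent it equals $1\otimes\sigma$ for a section $\sigma$ of $\gr^j_FL_s$ on $T_s$. The $p$-curvature kills $w$, so $\theta(\sigma)=0$ by (P2).

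The section $w$ extends to $\overline L_s$. By (P3), the pullback of $\sigma$ is regular along each divisor $T'_{1,s}$. Hence $\sigma$ is regular along each boundary component of $\overline T_s$, and so it is a global section of $\gr_F^j\overline L_s$. By (H4) and generic base change, $\sigma\in\gr^j_F\Theta_s$.

We obtain an injective $p^{-1}$-linear map $\gr^c\Theta_s\to\gr_F\Theta_s$. The two spaces have the same dimension over $k$, so the map is bijective.

The symbol of an element of $\g$ kills the symbols of all elements of $\Theta_s$. By Lemma \ref{lemHodge}(ii) this gives $\gr^c\g\subseteq\Fr^*\gr_F\g$, and again the dimensions agree.
\end{proof}

\begin{proposition}\label{propFlat}
For general $s$ and every subspace $G\subseteq E_s$, the following hold.
\begin{itemize}
\item[(i)] There is a $\nabla$-stable subspace $W\subseteq H_s$ with $\kappa\spn G=\Fr^*(F^n\cap W)$.
\item[(ii)] If $\kappa$ is injective on $F^n$, then $\kappa\spn G=\kappa(F^n\cap\spn G)$.
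\end{itemize}
\end{proposition}

\begin{proof}
Let $w\in\Theta_s$ be a Pl\"ucker vector of $\spn G$. Its symbol $1\otimes\sigma$ represents $\gr^c\spn G$. The Pl\"ucker relations are defined over $\mathbb F_p$, so $\sigma$ is decomposable. By Lemmas \ref{lemSymbol} and \ref{lemHodge}(i), $\sigma$ is the Hodge symbol of a decomposable element of $\Theta_s$. That element is horizontal, so it represents a $\nabla$-stable subspace $W$. We have
\[
\gr^c\spn G=\Fr^*\gr_FW,
\]
and (i) is the part of this equality in degree $n$.

For (ii), the hypothesis says that $H_s=F^n\oplus c_{n-1}$. Consider the Lie subalgebras
\[
\mathfrak p=\ker\rho,\qquad \mathfrak n=\{\xi\in\g:\xi(c_i)\subseteq c_{i-1}\text{ for all }i\}.
\]
We claim that $\g=\mathfrak n+\mathfrak p$. Let $b$ be the rank of $\rho$. By Lemmas \ref{lemSymbol} and \ref{lemHodge}(ii), there are $b$ elements of $\mathfrak n$ whose symbols have linearly independent restrictions to $\gr^c_nH_s$. Since $F^n$ maps isomorphically onto $\gr^c_nH_s$, these elements restrict to linearly independent maps $F^n\to c_{n-1}\cong H_s/F^n$. Hence $\rho(\mathfrak n)=\rho(\g)$, which proves the claim.

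By the Poincar\'e--Birkhoff--Witt theorem, $U(\g)=U(\mathfrak n)U(\mathfrak p)$. The space $F^n\cap\spn G$ is $\mathfrak p$-stable. Lemma \ref{lemHodge}(iii) now gives
\[
\spn G=U(\mathfrak n)(F^n\cap\spn G)\subseteq(F^n\cap\spn G)+c_{n-1}.
\]
Applying $\kappa$ proves (ii).
\end{proof}

\section{Cartier images of modules of differential forms}\label{secForms}

In this section $V$ is a smooth affine complex variety of dimension $n$, and $\pi:V\to\A^N$ is a morphism. Thus $\omega(V)$ is a module over $S=\C[x_1,\dots,x_N]$. We also write $S$ for the reduction of this ring.

Let $P=\mathbb P^N$, with hyperplane at infinity $P_\infty$. Choose a smooth projective compactification $Y$ of $V$ such that $D=Y\setminus V$ is a simple normal crossing divisor and $\pi$ extends to $Y\to P$. The sheaf of logarithmic forms
\[
\sF=\pi_*\omega_Y(D)
\]
does not depend on $Y$. Let
\[
\sM=(\pi|_V)_*\big(\omega_V\otimes_{\sD_V}\pi^*\sD_P\big)
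\]
be the zeroth direct image of the right $D$-module $\omega_V$ under the affine morphism $V\to P$. It is a regular holonomic right $\sD_P$-module; see \cite{HTT} for this and the other general facts on $D$-modules used below. Write $\iota(\eta)=\eta\otimes1$.

\begin{definition}
A subsheaf $\sG\subseteq\sF$ is \emph{closed} if $\sG=\sF\cap\iota^{-1}(\sN)$ for some $\sD_P$-submodule $\sN\subseteq\sM$. The \emph{closure} of a coherent subsheaf $\sG\subseteq\sF$ is $\sF\cap\iota^{-1}(\iota(\sG)\sD_P)$.
\end{definition}

\subsection{Twisting by a square root}

Fix $d>0$, and let $\ell$ be a general polynomial of degree $2d$. It defines a smooth hypersurface $\Sigma_\ell\subseteq P$. The line bundle $\sL_\ell=\O(dP_\infty)\ell^{-1/2}$ on $P\setminus\Sigma_\ell$ has a natural connection, with monodromy $-1$ around $\Sigma_\ell$. For a right $\sD_P$-module $\sN$, put
\[
\Phi_\ell(\sN)=\mathbb H^0\big(P\setminus\Sigma_\ell,\DR(\sN\otimes\sL_\ell)\big).
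\]
This is the space of sections of $\sN\otimes\sL_\ell$ on $P\setminus\Sigma_\ell$, modulo the images of vector fields. In particular,
\[
\Phi_\ell(\sM)=H^n_{\mathrm{dR}}(V\setminus\{\ell=0\},\pi^*\sL_\ell).
\]

\begin{lemma}\label{lemExact}
For $d\gg0$ and general $\ell$, the functor $\Phi_\ell$ is exact and faithful on subquotients of finite direct sums of copies of $\sM$.
\end{lemma}

\begin{proof}
Choose a Whitney stratification adapted to the finitely many simple factors of $\sM$, and take $\Sigma_\ell$ transverse to it. Let $j$ be the inclusion of $P\setminus\Sigma_\ell$, and let $\mathcal K$ be the perverse sheaf attached to a subquotient. Since the monodromy of $\sL_\ell$ is nontrivial, transversality gives
\[
j_!(j^*\mathcal K\otimes\sL_\ell)=Rj_*(j^*\mathcal K\otimes\sL_\ell).
\]
Artin vanishing and its dual show that the cohomology is concentrated in degree zero. This proves exactness. It also shows that the dimension of $\Phi_\ell$ is
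\[
\sum_\Xi\chi(\Xi\setminus\Sigma_\ell)\,\chi(\mathcal K_\Xi),
\]
where $\Xi$ runs over the strata and $\mathcal K_\Xi$ is a stalk along $\Xi$.

If $\dim\Xi=m$, then $\chi(\Xi\setminus\Sigma_\ell)$ is a polynomial in $d$ with leading term $(-1)^m\deg(\overline\Xi)(2d)^m$. One sees this by computing the top logarithmic Chern class on a normal crossing compactification of $\Xi$. If $\mathcal K$ is simple with support of dimension $m$, its generic stalk has nonzero Euler characteristic of sign $(-1)^m$. So the sum is positive for $d\gg0$, and $\Phi_\ell$ kills no simple factor.
\end{proof}

\begin{lemma}\label{lemBounded}
There is an integer $d_0$ such that $\sG(d_0)$ is globally generated for every closed subsheaf $\sG\subseteq\sF$.
\end{lemma}

\begin{proof}
We use a device familiar from Tannakian categories, cf.\ \cite[\S2]{DM}. Let $\Phi=\Phi_\ell$ be as in Lemma \ref{lemExact}, and let $v_1,\dots,v_b$ be a basis of $\Phi(\sM)$. Since $\Phi$ commutes with intersections, there is a smallest submodule $\sP\subseteq\sM^{\oplus b}$ with $(v_1,\dots,v_b)\in\Phi(\sP)$.

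Suppose that $\sN\subseteq\sM$ and $\sum a_iv_i\in\Phi(\sN)$. By the minimality of $\sP$, the map $(m_i)\mapsto\sum a_im_i$ sends $\sP$ into $\sN$. Let these vectors run through a spanning set of $\Phi(\sN)$. By faithfulness, $\sN$ is the image of the map $\sP^{\oplus b}\to\sM$ given by some complex $b\times b$ matrix.

Now let $\Lambda$ be an integral affine subvariety of the space of these matrices. Let $\sQ$ be the cokernel of the universal map over $\Lambda$. It is a coherent $\sD_P\otimes\O_\Lambda$-module. Let $\sQ_0$ be the image of $\sF\otimes\O_\Lambda\to\sQ$. Apply generic freeness to $\sQ_0$ and to a good filtration of $\sQ$ whose first term contains $\sQ_0$. It follows that $\sQ_0$ and $\sQ/\sQ_0$ are flat over a dense open subset of $\Lambda$. On that subset, the kernel of $\sF\otimes\O_\Lambda\to\sQ$ commutes with base change.

By Noetherian induction, the closed subsheaves are the fibers of finitely many coherent families. The lemma follows.
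\end{proof}

From now on we take $d\ge\max(d_0,N)$, large enough for Lemma \ref{lemExact}, and we put
\[
E=H^0(P,\sF(dP_\infty))\subseteq\omega(V).
\]
For general $\ell$, the equation $z^2=\ell$ defines a smooth double cover $Y_\ell\to Y$, branched along $\pi^*\Sigma_\ell$. The preimage $D_\ell$ of $D$ has simple normal crossings. We apply \S\ref{ssGM} to the family $(Y_\ell,D_\ell)$. The base $T$ is a finite \'etale cover of a sufficiently small affine open subset of the space of polynomials.

The anti-invariant part of a fiber of $H$ is $\Phi_\ell(\sM)$. The map $\eta\mapsto\eta/z$ identifies $E$ with the anti-invariant part of every fiber of $F^n$. We regard $E$ as a space of sections of $F^n$ in this way. Note that $K\otimes E\to F^n$ is injective. For a subspace $G$ of $E$, or of $E_s$, define
\[
G^\natural=\{\eta:\eta/z\in\spn G\},
\]
again a subspace of $E$, or of $E_s$.

\begin{proposition}\label{propClosure}
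Let $G\subseteq E$, let $\sG\subseteq\sF$ be the subsheaf such that $G$ generates $\sG(d)$, and let $\sG'$ be the closure of $\sG$. Then $G^\natural=H^0(P,\sG'(d))$. Hence taking sections gives a bijection between closed subsheaves of $\sF$ and subspaces $G\subseteq E$ with $G=G^\natural$.
\end{proposition}

\begin{proof}
Put $\sN_G=\iota(\sG)\sD_P$. By integration by parts, $\Phi_\ell(\sN_G)$ is spanned by the classes of sections of $\sG\otimes\sL_\ell$. These sections are spanned by the forms
\[
h\,\eta\,\ell^{-m-1/2},\qquad \eta\in G,\quad m\ge0,\quad h\in S,\quad\deg h\le2dm.
\]
The same space is spanned by the iterated derivatives of the forms $\eta\ell^{-1/2}$ with respect to the coefficients of $\ell$. Hence $\Phi_\ell(\sN_G)$ is the fiber of the flat subbundle $\spn G$.

Now $\eta\in G^\natural$ if and only if $\spn{G+\C\eta}=\spn G$. By Lemma \ref{lemExact} this is equivalent to $\sN_{G+\C\eta}=\sN_G$, which says that $\eta$ is a section of $\sG'(d)$. The last assertion follows from Lemma \ref{lemBounded}.
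\end{proof}

\begin{corollary}\label{corSubdivisor}
For every reduced divisor $D'\le D$, the subsheaf $\pi_*\omega_Y(D')\subseteq\sF$ is closed.
\end{corollary}

\begin{proof}
Take $d$ so large that $G=H^0(P,\pi_*\omega_Y(D')(d))$ generates. Let $D_\ell'$ be the preimage of $D'$. The images of
\[
H^n(Y_\ell\setminus D'_\ell)\longrightarrow H^n(Y_\ell\setminus D_\ell)
\]
form a flat subbundle containing $G/z$. Morphisms of mixed Hodge structures are strict, so this subbundle meets $F^n$ in $H^0(Y_\ell,\omega_{Y_\ell}(D'_\ell))$. The anti-invariant part of that space is $G/z$. Therefore $G^\natural=G$.
\end{proof}

\subsection{Passing to characteristic $p$}

Fix a point $y\in T$ defined over $A$, and let $(Z,B)$ be the fiber of the family $(Y_\ell,D_\ell)$ at $y$. We call $s$ \emph{weakly ordinary} if the Cartier operator is bijective on $H^0(Z_s,\omega_{Z_s}(B_s))$. In that case the map $\kappa:F^n\to\Fr^*F^n$ is invertible at $y_s$, and hence at the generic point of $T_s$.

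For a subspace $G\subseteq E_s$, let $\gamma(G)$ be the span of the forms
\[
C(h\eta),\qquad\eta\in G,\quad h\in S,\quad\deg h\le(p-1)d.
\]
By \eqref{eqPole} we have $\gamma(G)\subseteq E_s$. The $S$-module $C(SG)$ is generated by the forms $C(x^\beta\eta)$ with all $\beta_i<p$. Since $d\ge N$, it follows that
\begin{equation}\label{eqGamma}
C(SG)=S\gamma(G).
\end{equation}

\begin{theorem}\label{thmForms}
For general $s$, the following hold.
\begin{itemize}
\item[(i)] If $J\subseteq\omega(V_s)$ is a finitely generated $S$-module, then for $e\gg0$ the module $C^e(J)$ is generated by a subspace of $E_s$.
\item[(ii)] For every subspace $G\subseteq E_s$ we have $\gamma(G)^\natural=\gamma(G)$.
\item[(iii)] If $s$ is weakly ordinary and $G\subseteq E_s$, then $\gamma^e(G)=G^\natural$ for all sufficiently divisible $e$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose generators $\eta$ of $J$, with poles of order at most $b$ along $D_s$, and let $q=p^e\ge b$. The module $C^e(J)$ is generated by the forms $C^e(x^\beta\eta)$ with all $\beta_i<q$. The poles of $x^\beta\eta$ are bounded by $bD_s+N(q-1)\pi^*P_\infty$. By \eqref{eqPole}, those of $C^e(x^\beta\eta)$ are bounded by $D_s+N\pi^*P_\infty$. So these generators lie in $E_s$.

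(ii) We first prove that
\begin{equation}\label{eqKey}
\kappa\spn G=\Fr^*\big(K\cdot\gamma(G)/z\big).
\end{equation}
We may assume $p$ odd. Put $a=(p-1)/2$, and write $\ell=\sum\tau_\alpha x^\alpha$, so that the $\tau_\alpha$ are \'etale coordinates on $T_s$. Expand
\[
\ell^a=\sum_{|\beta|=a}m_\beta\tau^\beta h_\beta.
\]
The multinomial coefficients $m_\beta$ are nonzero because $a<p$. The monomials $h_\beta$ run through all monomials of degree at most $2da=(p-1)d$. Since $\eta/z=\ell^a\eta/z^p$, the relative Cartier operator gives
\[
\kappa(\eta/z)=\sum_{|\beta|=a}m_\beta\tau^\beta\otimes\frac{C(h_\beta\eta)}{z}.
\]

As $\kappa$ is horizontal, $\kappa\spn G$ is the smallest horizontal subspace of $\Fr^*F^n$ containing these vectors for all $\eta\in G$. By Cartier descent, the horizontal subspaces are those of the form $\Fr^*W$ with $W\subseteq F^n$. The $\tau^\beta$ are linearly independent over $K^p$. So $\Fr^*W$ contains $\kappa(\eta/z)$ if and only if $W$ contains every $C(h_\beta\eta)/z$. This proves \eqref{eqKey}.

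By \eqref{eqKey} and Proposition \ref{propFlat}(i), there is a $\nabla$-stable subspace $W\subseteq H_s$ with
\[
F^n\cap W=K\cdot\gamma(G)/z.
\]
Then $\spn{\gamma(G)}\subseteq W$. So any $\eta\in\gamma(G)^\natural$ satisfies $\eta/z\in K\cdot\gamma(G)/z$. Since $K\otimes E_s\to F^n$ is injective, $\eta\in\gamma(G)$.

(iii) By \eqref{eqKey}, the rule $\Psi\spn G=\spn{\gamma(G)}$ defines a self-map of the set of spaces of the form $\spn G$. We claim that $\Psi$ is injective. Suppose that $\Psi\spn G=\Psi\spn{G'}$. Then $\gamma(G)=\gamma(G')$ by (ii), and so $\kappa\spn G=\kappa\spn{G'}$. Proposition \ref{propFlat}(ii) and the injectivity of $\kappa$ on $F^n$ give
\[
F^n\cap\spn G=F^n\cap\spn{G'}.
\]
This space contains both $G/z$ and $G'/z$, so $\spn G=\spn{G'}$.

A given $G$ is defined over some finite field containing $s(A)$. The operation $\gamma$ preserves the finite set of subspaces defined over that field. Hence $\spn G$ is periodic under $\Psi$. If $e>0$ is a multiple of its period, then $\spn{\gamma^e(G)}=\spn G$, and (ii) gives $\gamma^e(G)=\gamma^e(G)^\natural=G^\natural$.
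\end{proof}

\section{Differentially closed ideals and fixed ideals for triples}

Let $(X,\Delta,\ba^t)$ be a triple. For a prime divisor $v$ over $X$, let $\lambda(v)$ be its log discrepancy for $(X,\Delta)$ minus $t\,v(\ba)$. The maximal non-lc ideal of \cite{FST} is
\[
\mJ'=\{g\in R: v(g)+\lambda(v)\ge0\text{ for all }v\}.
\]
It suffices to test the prime divisors on one log resolution.

\subsection{The definition}

Choose a dense smooth affine open subset $U\subseteq X$, disjoint from $\Supp\Delta$ and from the zero locus of $\ba$. Choose a rational $r$-canonical form on $X$ with divisor $-r\Delta$. Its $r$th roots form a $\mu_r$-torsor $\widetilde U\to U$, which carries a tautological nowhere vanishing top-degree form $\Omega$. Let $u$ be the coordinate on $\Gm$, and put
\[
V=\widetilde U\times\Gm,\qquad\hO=u^{rt}\,\Omega\wedge\frac{du}u,\qquad\widehat R=\bigoplus_{j\ge0}\overline{\ba^j}\,u^{rj}\subseteq\O(V).
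\]
Homogeneous generators of the normalized Rees algebra $\widehat R$ define a morphism $\pi:V\to\A^N$. We apply Section \ref{secForms} to it. The Weyl algebra $\DD$ acts on the right on $\sM(\A^N)$.

\begin{definition}\label{defClosed}
An ideal $I\subseteq\mJ'$ is \emph{differentially closed} if
\[
\{g\in\mJ':\iota(g\hO)\in\iota(I\hO)\DD\}=I.
\]
We write $\DC$ for the set of differentially closed ideals.
\end{definition}

\begin{remark}\label{remPair}
If $\ba=R$, we may take $\pi$ to be a product of maps $\widetilde U\to\A^{N-1}$ and $\Gm\to\A^1$. Then $\sM(\A^N)$ is an external tensor product, and the factor $\Gm$ may be omitted from the definition. If moreover $X$ is an affine space and $\Delta=c\cdot\Div(f)$, then $\Omega=f^{-c}dx$, and we recover the definition given in the introduction.
\end{remark}

The group $\Gamma=\mu_r\times\Gm$ acts on $V$, and it acts linearly on $\A^N$ so that $\pi$ is equivariant. It therefore acts on $\sF$, $\sM$ and $E$. The closure of a $\Gamma$-stable subsheaf is $\Gamma$-stable. For a $\Gamma$-stable subspace $J\subseteq\omega(V)$, let $J_0$ be the part on which $\Gamma$ acts by the character of $\hO$. Thus $\omega(V)_0=\O(U)\hO$. We use the same notation modulo $s$.

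\begin{lemma}\label{lemLog}
Let $g\in\O(U)$.
\begin{itemize}
\item[(i)] We have $g\hO\in\sF(\A^N)$ if and only if $v(g)+\lambda(v)\ge0$ for all $v$.
\item[(ii)] If these conditions hold and $\iota(g\hO)\in\iota(\mJ'\hO)\DD$, then $g\in\mJ'$.
\end{itemize}
\end{lemma}

\begin{proof}
Define the \emph{log order} of an $m$-canonical form along a prime divisor to be one plus its order divided by $m$. Under a finite extension of function fields, the log order is multiplied by the ramification index. A form on $V$ lies in $\sF(\A^N)$ if and only if it has nonnegative log order along every divisor with center on $\A^N$.

Let $X'\to X$ be a log resolution of the triple and of $X\setminus U$. Then
\[
X''=\Spec_{X'}\bigoplus_{j\geq0}(\ba\O_{X'})^ju^{rj}
\]
is a line bundle over $X'$, and it is proper and birational over $\Spec\widehat R$. If $f$ is a local generator of $\ba\O_{X'}$, then $w=fu^r$ is a fiber coordinate, and
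\[
\hO=\tfrac1r\,f^{-t}w^t\,\Omega\wedge dw/w.
\]
So the $r$-canonical form $(g\hO)^r$ on $X''$ has log order $t\ge0$ along the zero section. It has log order $v(g)+\lambda(v)$ along the preimage of a prime divisor $v$ on $X'$. Its poles lie on a simple normal crossing divisor. Hence its log orders along all divisors over $X''$ are nonnegative if and only if these ones are. Every $v$ appears on some $X'$, so (i) follows.

For (ii), since $R$ is normal, it suffices to prove $v(g)\ge0$ for each prime divisor $v$ on $X$. If $v$ lies in $\Supp\Delta$ or in the zero locus of $\ba$, then $\lambda(v)<1$, so $v(g)>-1$.

Let $U^+\supseteq U$ be the complement of those two loci in the smooth locus of $X$, and construct $V^+\supseteq V$ from it. The form $\hO$ is nowhere vanishing on $V^+$. The map $V^+\to\A^N$ is unramified, and it is finite over an open subset containing its image. The direct image under such a map is exact, and every $D$-module embeds in its direct image. Apply this to the quotient by $\omega_{V^+}$ of the direct image of $\omega_V$ on $V^+$. The forms in $\mJ'\hO$ vanish in this quotient, and therefore so does $g\hO$. Thus $g$ is regular on $U^+$.
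\end{proof}

Recall from \cite[\S\S4--5]{HSZ} that an intermediate adjoint ideal is specified by a log resolution $X'$, together with a set of prime divisors on $X'$ lying over the union of $\Sing X$, $\Supp\Delta$ and the zero locus of $\ba$. It consists of those $g$ for which $v(g)+\lambda(v)\ge0$ along the chosen divisors, and $v(g)+\lambda(v)>0$ along all other prime divisors on $X'$.

\begin{proposition}\label{propAdjoint}
Every intermediate adjoint ideal is differentially closed.
\end{proposition}

\begin{proof}
Such an ideal $I$ is cut out inside $\mJ'$ by finitely many strict inequalities $v(g)+\lambda(v)>0$, each with $\lambda(v)\le0$. Choose $Y$ so that the divisors lying over the preimages of these $v$ in $X''$ are components of $D$. Let $D'$ be the sum of the remaining components. The computation of log orders above gives
\[
I\hO=\mJ'\hO\cap\big(\pi_*\omega_Y(D')\big)(\A^N).
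\]
Now apply Corollary \ref{corSubdivisor}.
\end{proof}

Let $Q$ be the set of $\Gamma$-stable subspaces $G\subseteq E$ with $G=G^\natural$. It is constructible. For general $s$, its reduction $Q_s$ is described by the same conditions.

\begin{proposition}\label{propFamily}
For $d\gg0$ the following hold.
\begin{itemize}
\item[(i)] For every $G\in Q$ we have $(SG)_0=RG_0$.
\item[(ii)] An ideal $I\subseteq R$ belongs to $\DC$ if and only if $I\hO=RG_0$ for some $G\in Q$.
\end{itemize}
In particular $\DC$ is a bounded family, and for general $s$ both statements hold for $Q_s$ and $\DC_s$.
\end{proposition}

\begin{proof}
By Proposition \ref{propClosure}, the members of $Q$ are the spaces $G=H^0(P,\sG(d))$ with $\sG$ closed and $\Gamma$-stable. For such a space, $SG=\sG(\A^N)$.

By Lemma \ref{lemBounded}, the $\widehat R$-module $SG$ is generated by eigenvectors $\eta\in H^0(P,\sG(d_0))$. Only finitely many characters occur in $H^0(P,\sF(d_0))$, and each graded piece of $\widehat R$ is a finite $R$-module. So $(SG)_0$ is generated over $R$ by products $h\eta$, where $h$ lies in a finite set of polynomials that is independent of $\sG$. If $d-d_0$ bounds their degrees, these products lie in $G_0$. This proves (i).

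Suppose that $I\hO=\sG(\A^N)_0$ with $\sG$ closed and $\Gamma$-stable. Then $I\subseteq\mJ'$ by Lemma \ref{lemLog}(i), and $I$ is differentially closed because $\sG$ is closed. Conversely, let $I\in\DC$. Extend $S\cdot I\hO$ to a coherent $\Gamma$-stable subsheaf of $\sF$, and let $\sG$ be its closure. Then $\sG(\A^N)_0=I\hO$ by Lemma \ref{lemLog}(ii) and Definition \ref{defClosed}. This proves (ii). The last assertion follows from \S\ref{ssRed}.
\end{proof}

\subsection{The comparison}

Fix $d$ as in Proposition \ref{propFamily}, and fix $(Z,B)$ as in Section \ref{secForms}. For general $s$, the ring $\widehat R_s$ is the normalized Rees algebra of $\ba_s$.

Let $e$ be admissible and put $q=p^e$. Then $\Omega^{1-q}$ is a section of $\O((1-q)K_{X_s})$ with divisor $(q-1)\Delta_s$. So the map $\phi_e$ attached to $\Delta_s$ (see \cite[\S2.3]{HSZ}) may be normalized by
\[
C^e(g\Omega)=\phi_e(g)\Omega.
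\]
With this choice, $\phi_{me}=\phi_e^m$. For an ideal $I\subseteq R_s$, put
\[
I^{\{e\}}=\phi_e\Big(\overline{\ba_s^{\,t(q-1)}}\cdot I\Big).
\]
We have $C^e(gu^{rj}\hO)=\phi_e(g)\,u^{r(j+t)/q}\,\Omega\wedge du/u$ if $q$ divides $r(j+t)$, and the left side is zero otherwise. The exponent $r(j+t)/q$ equals $rt$ exactly when $j=t(q-1)$. Therefore
\begin{equation}\label{eqWeight}
\big(C^e(S\cdot I\hO)\big)_0=I^{\{e\}}\hO.
\end{equation}
Note also that $C$ takes $\Gamma$-eigenvectors to $\Gamma$-eigenvectors. By Theorem \ref{thmForms}(ii), $\gamma(G)\in Q_s$ whenever $G\subseteq E_s$ is $\Gamma$-stable.

\begin{theorem}\label{thmMain}
For general $s$, the following hold.
\begin{itemize}
\item[(a)] Every fixed ideal of $R_s$ belongs to $\DC_s$. Moreover, for each admissible $e$, the operation $I\mapsto I^{\{e\}}$ maps $\DC_s$ to itself.
\item[(b)] If $s$ is weakly ordinary and $I\in\DC_s$, then $I^{\{e\}}=I$ for all sufficiently divisible $e$. In particular, the fixed ideals of $R_s$ are exactly the members of $\DC_s$.
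\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $I$ is $e$-fixed, so that $I=\sum_{m>0}I^{\{me\}}$. We have $(I^{\{e'\}})^{\{e''\}}\subseteq I^{\{e'+e''\}}$ for admissible $e'$ and $e''$. Substituting the equation for $I$ into itself repeatedly, we obtain
\[
I=\sum_{m\ge m_0}I^{\{me\}}\qquad\text{for every }m_0\ge1.
\]
By Theorem \ref{thmForms}(i), there is an $m_0$ such that for each $m\ge m_0$ the module $C^{me-1}(S\cdot I\hO)$ is generated by its intersection with $E_s$. These intersections are $\Gamma$-stable. Let $G$ be their sum. By \eqref{eqGamma} and \eqref{eqWeight},
\[
\big(S\gamma(G)\big)_0=\sum_{m\ge m_0}I^{\{me\}}\hO=I\hO.
\]
Since $\gamma(G)\in Q_s$, Proposition \ref{propFamily} shows that $I\in\DC_s$.

Now let $I\in\DC_s$, and write $I\hO=R_sG_0$ with $G\in Q_s$. For admissible $e$, equations \eqref{eqGamma} and \eqref{eqWeight} give
\[
I^{\{e\}}\hO=\big(S\gamma^e(G_0)\big)_0.
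\]
Since $\gamma^e(G_0)\in Q_s$, this completes the proof of (a).

Suppose that $s$ is weakly ordinary and that $e$ is sufficiently divisible. By Theorem \ref{thmForms}(iii) we have $\gamma^e(G_0)=(G_0)^\natural$, and this space lies between $G_0$ and $G^\natural=G$. Hence
\[
R_sG_0\subseteq I^{\{e\}}\hO\subseteq(SG)_0=R_sG_0.
\]
This proves (b).
\end{proof}

\begin{corollary}\label{corLift}
For general $s$, every fixed ideal $I\subseteq R_s$ lifts to characteristic zero. More precisely, there are a finitely generated ring $A\subseteq A'\subseteq\C$, an extension $s'$ of $s$ to $A'$, and an ideal $I'\subseteq R_{A'}$ with $A'$-flat quotient, such that $I'_{s'}=I$ and $I'_\C$ is differentially closed.
\end{corollary}

\begin{proof}
Partition the parameter set of $\DC$ into finitely many integral affine varieties, over each of which the quotient by the universal ideal is flat. Spread them out to integral affine schemes flat over $A$, keeping the quotients flat. By Theorem \ref{thmMain}(a), $I$ is the fiber at a point over $s$ of one of these schemes. Let $A'$ be its coordinate ring, and embed $A'$ in $\C$ over $A$.
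\end{proof}

The weak ordinarity conjecture \cite[Conjecture 1.1]{MS} states the following: if $W$ is a smooth connected projective variety of dimension $m$ in characteristic zero, then Frobenius is bijective on $H^m(W_s,\O)$ for a dense set of $s$.

\begin{corollary}\label{corDense}
Let $I\subseteq R$ be an ideal. If $I_s$ is fixed for a dense set of $s$, then $I$ is differentially closed. If the weak ordinarity conjecture holds, then the weakly ordinary $s$ are dense, and the converse is true as well.
\end{corollary}

\begin{proof}
If $I\notin\DC$, then $I_s\notin\DC_s$ for general $s$, by \S\ref{ssRed}. So the first assertion follows from Theorem \ref{thmMain}(a).

For the second we argue as in \cite{MS}. The Cartier operator on $H^0(Z_s,\omega(B_s))$ is dual to Frobenius on $H^n(Z_s,\O(-B_s))$. The sheaf $\O_Z(-B)$ is resolved by the structure sheaves of the closed strata $W$ of $(Z,B)$. So it suffices that Frobenius be bijective on every $H^i(W_s,\O)$ with $i>0$. Each of these groups embeds in $H^i(W'_s,\O)$, where $W'\subseteq W$ is a general complete intersection of dimension $i$ and large degree. Apply the conjecture to the product of those $W'$ for which $H^i(W',\O)\ne0$. The converse then follows from Theorem \ref{thmMain}(b).
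\end{proof}

The next corollary answers the question in \cite[Remark 2.4]{HSZ} at weakly ordinary primes.

\begin{corollary}
Let $s$ be general and weakly ordinary, and let $e$ be admissible. Then the intersection of two $e$-fixed ideals of $R_s$ is $e$-fixed.
\end{corollary}

\begin{proof}
By definition, $\DC$ is closed under intersection. By \S\ref{ssRed}, so is $\DC_s$. Let $I$ be the intersection of two $e$-fixed ideals. Then $I^{\{me\}}\subseteq I$ for all $m>0$. By Theorem \ref{thmMain}, $I$ belongs to $\DC_s$, and equality holds for sufficiently divisible $m$.
\end{proof}

\begin{example}\label{exQuartic}
We verify the claims made in the introduction about the cone defined by $f=x^4+y^4+z^4$. Take $U=\{x\ne0\}$, and use Remark \ref{remPair}. The form $\Omega$ is the residue of $dx\wedge dy\wedge dz/f$, and it has degree $-1$. Blowing up the vertex shows that $\mJ'=\bm$ and that the multiplier ideal is $\bm^2$.

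If $h$ is homogeneous of degree at least two, then $h\Omega$ has nonzero degree, so it is exact on $U$. If $h$ is a nonzero linear form, then $h\Omega$ has logarithmic poles on a compactification of $U$, so its class in $H^2(U)$ is nonzero.

Now let $\bm^2\subseteq I\subseteq\bm$, and suppose that $g\in\bm$ satisfies $\iota(g\Omega)\in\iota(I\Omega)\DD$. Then $g\Omega$ is cohomologous to a form in $I\Omega$. Hence the linear part of $g$ lies in $I$, and so $g\in I$. Thus $I$ is differentially closed.

Modulo $p$, the map $\phi_1$ is induced by multiplication by $f^{p-1}$ followed by the Cartier operator of $\A^3$. On $\bm/\bm^2$ it multiplies each of $x,y,z$ by the coefficient of $x^{2p-2}y^{p-1}z^{p-1}$ in $f^{p-1}$. For odd $p$, this coefficient is nonzero exactly when $p\equiv1\pmod4$. In particular, the hypothesis in Theorem \ref{thmMain}(b) cannot be omitted.
\end{example}

\end{document}
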